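\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[H\"older welding of quadratic laminations]{A short proof of H\"older welding for almost every quadratic lamination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Huang proved that almost every angle satisfies a combinatorial Collet-Eckmann condition, and that under this condition the quadratic lamination of the angle has a H\"older continuous conformal welding onto a Julia set. We give short proofs of both theorems. The condition is checked on a covering of the circle by two arcs. The welding is a limit of B\"ottcher maps, so no general welding theorem or removability theorem is needed.
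\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation \& Background}
When the Julia set $J_c$ of $p_c(z)=z^2+c$ is a dendrite, the Riemann map of its complement extends to the unit circle and glues the circle to itself. Conformal welding is the problem of recovering the map from the gluing. J.~Graczyk and S.~Smirnov \cite{GSm} showed that the map is H\"older continuous under the \textit{Collet-Eckmann condition}, which asks that $|(p_c^n)'(c)|$ grow exponentially. F.~Przytycki and S.~Rohde \cite{PR} found a second proof, based on pullbacks of bounded degree. By \cite{GSw,Sm}, the condition holds almost everywhere on the boundary of the Mandelbrot set with respect to harmonic measure.

L.~Huang \cite{H} obtained generic H\"older regularity starting from the gluing, by means of a \textit{combinatorial Collet-Eckmann (CCE) condition} on the lamination $\approx_\alpha$ of an angle $\alpha$. There, the proof that CCE is generic combines Smirnov's theory of strongly recurrent sequences \cite{Sm} with a study of generalized cylinder sets, legal words and weak pre-periodicity. The passage from CCE to a Julia set rests on the welding theorem of P.~Lin and S.~Rohde \cite{LR} and the removability theorem of P.~Jones and S.~Smirnov \cite{JS}.

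The proofs below use none of these results. From complex dynamics they need only the classical description of external rays for a disconnected quadratic Julia set, recalled in Section~\ref{rays}.

\subsection{Statement of Results}
We prove the two theorems of \cite{H}. Angles are points of $\T=\mathbb R/\mathbb Z$, and CCE is stated in Definition~\ref{CCE}.

\begin{theorem}\label{weld}
If $\alpha$ satisfies CCE, then there is a parameter $c$ for which $J_c$ is a dendrite and the Riemann map $\varphi_c:\{|\zeta|>1\}\to\C\setminus J_c$, $\varphi_c(\zeta)=\zeta+O(1/\zeta)$, extends H\"older continuously to the unit circle, with $\varphi_c(e^{2\pi i\alpha})=c$ and
\[
\varphi_c(e^{2\pi ix})=\varphi_c(e^{2\pi iy})\iff x\approx_\alpha y .
\]
\end{theorem}

\begin{theorem}\label{main}
Almost every $\alpha\in\T$ satisfies CCE, and hence the conclusion of Theorem~\ref{weld}.
\end{theorem}

Section~\ref{prelim} fixes notation and outlines the arguments and their sources. Theorem~\ref{weld} is proved in Section~\ref{cce_sec}. Section~\ref{typ_sec} describes an explicit set of angles of full measure, and Section~\ref{main_sec} verifies CCE for all of them.

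\section{Preliminaries}\label{prelim}
Let $\|x\|$ be the distance from $x\in\T$ to $0$, and let $h(x)=2x$. For any angle $x$ we write $x_n=h^n(x)$. We represent $\alpha$ by a number in $(0,1)$ and assume, as in \cite{H}, that it is not periodic under $h$.

\subsection{Itineraries and Laminations}
The preimages $\star_-=(\alpha-1)/2$ and $\star_+=\alpha/2$ of $\alpha$ bound two closed semicircles, $R\ni0$ and $L$. An \textit{itinerary} of $x$ is a sequence $\omega$ of letters $L,R$ with $x_n\in\omega_n$ for all $n\ge0$.

We call $x$ \textit{regular} if its orbit avoids $\star_\pm$. A regular angle has one itinerary, and that of $\alpha$ is denoted by $\nu$. Each of the countably many other angles has two itineraries, of the form $uL\nu$ and $uR\nu$, and every finite word $u$ occurs in this way. These two are the limits of the itineraries of regular angles approaching from the two sides.

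The lamination $\approx_\alpha$ is the equivalence relation generated by having a common itinerary. By a \textit{leaf} we mean two distinct regular angles with the same itinerary.

\subsection{Pulling back Coverings}
A \textit{covering} assigns a set $D(x)\ni x$ to each $x\in\T$. Put $D^{(0)}=D$ and
\[
D^{(n)}(x)=\begin{cases}
h^{-1}\big(D^{(n-1)}(x_1)\big)&\text{if }\alpha\in D^{(n-1)}(x_1),\\
h^{-1}\big(D^{(n-1)}(x_1)\big)\cap(\text{the semicircle containing }x)&\text{otherwise.}
\end{cases}
\]
The \textit{encounter number} counts the uses of the first rule:
\[
N(x,n)=\#\{1\le i\le n:\alpha\in D^{(n-i)}(x_i)\}.
\]
If $D(x_n)$ consists of $q$ arcs, then $D^{(n)}(x)$ consists of at most $2^{N(x,n)}q$ arcs of length at most $2^{-n}$. Making the sets $D(x)$ smaller cannot increase $N(x,n)$.

\subsection{External Rays}\label{rays}
The facts in this subsection are classical; see \cite{DH} and \cite[Appendix~A]{M}. The Green function $G_c(z)=\lim2^{-n}\log^+|p_c^n(z)|$ is continuous in $(c,z)$, and $G_c\circ p_c=2G_c$. The B\"ottcher map $\varphi_c(\zeta)=\zeta+O(1/\zeta)$ sends $\{\log|\zeta|>G_c(0)\}$ conformally onto $\{G_c>G_c(0)\}$, conjugates $\zeta^2$ to $p_c$, and depends continuously on $c$. We write $\psi_c(s,x)=\varphi_c(e^{s+2\pi ix})$.

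For every $t>0$ there is a parameter $c=c(t)$ with $G_c(c)=t$ and $\psi_c(t,\alpha)=c$, and $c(t)$ stays bounded as $t\to0$. For this parameter, the \textit{ray} $\gamma_x$ is the maximal gradient line of $G_c$ extending $s\mapsto\psi_c(s,x)$, without its endpoint.
\begin{enumerate}
\item[(R1)] The rays are disjoint, and $p_c(\gamma_x)\subseteq\gamma_{h(x)}$.
\item[(R2)] The curve $\Gamma=\gamma_{\star_-}\cup\{0\}\cup\gamma_{\star_+}$ lies in $\{G_c\ge t/2\}$ and is mapped into $\gamma_\alpha$. It cuts the plane into two \textit{sides}, on each of which $p_c$ is injective. We label them $L$ and $R$ according to the angles of the rays they contain.
\item[(R3)] Each sequence $\omega$ of sides is followed by the orbit of exactly one point $\xi(\omega)\in J_c$, and $\xi$ is continuous. The ray of a regular angle with itinerary $\omega$ lands at $\xi(\omega)$.
\end{enumerate}

\subsection{Length and Area}
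Let $g\ge0$ be a Borel function on $\C$, let $z\in\C$ and $0<a<b$. By Cauchy--Schwarz in polar coordinates, some circle $\Sigma$ with center $z$ and radius in $(a,b)$ satisfies
\begin{equation}\label{LA}
\Big(\int_\Sigma g\,|dw|\Big)^2\le\frac{2\pi}{\log(b/a)}\iint_\C g^2 .
\end{equation}

\begin{lemma}\label{distortion}
Given $d,H,\rho>0$, there is $\kappa\in(0,\frac12)$ with the following property. Let $F$ be a nonconstant polynomial and $X$ a connected set on which $|F|\le H$. Let $V\supseteq X$ be the component of $\{w:\dist(F(w),F(X))<\rho\}$ containing $X$. If $F$ is at most $d$-to-one on $V$, then
\[
F\big(B(z,\kappa\diam X)\big)\subseteq B(F(z),\rho)\quad\text{for all }z\in X.
\]
\end{lemma}

\begin{proof}
The function $g=|F'|\mathbf 1_V$ has $\iint g^2\le d\pi(H+\rho)^2$. For small $\kappa$, \eqref{LA} gives a circle $\Sigma$ about $z$, of radius between $\kappa\diam X$ and $\frac12\diam X$, with $\int_\Sigma g<\rho$. This circle meets $X$. It cannot reach $\partial V$, since a path from $X$ to $\partial V$ has an image of length at least $\rho$. So $F(\Sigma)$ has length less than $\rho$, and the maximum principle finishes the proof.
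\end{proof}

\subsection{Structure of proofs}
For the parameters $c(t)$, every leaf is already glued, by (R3). To prove Theorem~\ref{weld} we therefore only need a H\"older bound on rays that is uniform in $t$. The first half of CCE gives a separation estimate at unit scale, and the second half transports it to small scales with bounded degree. For Theorem~\ref{main}, we find many times at which a fixed long arc pulls back along the orbit of $\alpha$ without being cut. Two such times produce the covering, and the others show that its pullbacks near $\alpha$ shrink exponentially.

Several ideas are borrowed. Gluing circuits and their use in length--area estimates come from \cite{LR}. Deducing regularity from pullbacks of bounded degree goes back to \cite{CJY,PR}, which contain versions of Lemma~\ref{distortion}. Lemma~\ref{sum} is an analogue for $h$ of an inequality in \cite{DPU}, and the final count in Section~\ref{main_sec} is the shadow argument of \cite[Lemma~2.2]{PR}. Lemma~\ref{clean} counts inverse branches in the manner of \cite{Ly}. Generating a Cantor set of leaves by two contractions is due to Lin \cite{L} and is also used in \cite{H}.

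\section{The CCE Condition and Welding}\label{cce_sec}

\subsection{Gluing Circuits and the CCE Condition}
A \textit{gluing link} is a finite union of disjoint closed arcs such that, in cyclic order, the end of each arc is $\approx_\alpha$-equivalent to the beginning of the next.

\begin{definition}[Gluing circuits, \cite{LR,H}]
An \textit{$(N_0,E)$-circuit} consists of at most $N_0$ disjoint closed arcs $I_j$, indexed cyclically in counterclockwise order, with the following data.
\begin{enumerate}
\item $I_j$ begins with a closed arc $A_j'$ and ends with a closed arc $A_j$ disjoint from it. The rest of $I_j$ is its \textit{gap}.
\item $A_j$ and $A_j'$ carry probability measures $\mu_j$ and $\mu_j'$, each with energy $\iint\log_2(1/\|x-y\|)\,d\mu(x)\,d\mu(y)\le E$.
\item There is a measure-preserving bijection $\phi_j$ from a full-measure subset of $A_j$ to one of $A'_{j+1}$ with $a\approx_\alpha\phi_j(a)$.
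\end{enumerate}
The circuit is \textit{around} $x$ if $x$ lies in a gap. A set \textit{contains} the circuit if it contains every $I_j$.
\end{definition}

\begin{definition}[\cite{H}]\label{CCE}
The angle $\alpha$ satisfies \textit{CCE} if there are a covering $D$ by gluing links and positive integers $N_0,E,P,M$ such that, for every $x\in\T$,
\begin{enumerate}
\item $D(x)$ contains an $(N_0,E)$-circuit around $x$;
\item there are integers $1\le n_1<n_2<\cdots$, the \textit{good times} of $x$, with $n_j\le Pj$ and $N(x,n_j)\le M$.
\end{enumerate}
\end{definition}

In \cite{H} the arcs also have size comparable to a scale $r$, and energies are computed after rescaling. Since $r$ is fixed in CCE, and an energy bound gives a lower bound for the size of an arc, this only changes the constants. The gaps count as part of the circuit, as they do in \cite[Section~3.3]{H}.

\subsection{Separation of Rays}
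For the rest of this section $\alpha$ satisfies CCE. We shrink $D(x)$ to the union of the arcs $I_j$ of its circuit. Let $t\in\{\frac12,\frac14,\dots\}$ and $c=c(t)$, and drop the subscript $c$ from $p$, $G$ and $\psi$. \textit{All constants will be independent of $t$.} In particular, the sets $\{G\le4\}$ are uniformly bounded, and the functions $G$ are equicontinuous on bounded sets.

For a domain $V\subseteq\C$, let $\Theta(V)$ be the open set of angles whose rays meet $V$.

\begin{lemma}\label{pull}
If a domain $V$ meets $\gamma_x$ and $\Theta(p^n(V))\subseteq D(x_n)$, then $\Theta(V)\subseteq D^{(n)}(x)$, and $p^n$ is at most $2^{N(x,n)}$-to-one on $V$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The statement for $p(V)$ and (R1) give $\Theta(V)\subseteq h^{-1}(D^{(n-1)}(x_1))$, which suffices if $\alpha\in D^{(n-1)}(x_1)$. Otherwise $p(V)$ misses $\gamma_\alpha$, so $V$ lies on one side of $\Gamma$. Then $p$ is injective on $V$, and $\Theta(V)$ lies in the semicircle containing $x$.
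\end{proof}

\begin{proposition}\label{separation}
There are $s_0,\rho\in(0,1)$ such that $\Theta(B(z,\rho))\subseteq D(y)$ whenever $z\in\gamma_y$ and $G(z)\le s_0$.
\end{proposition}

\begin{proof}
Let $\mu$ stand for any measure of any of the circuits. Put $e_k=\sum_I\mu(I)^2$, where $I$ runs over the half-open dyadic arcs of length $2^{-k}$. Two points $x,y$ share such an arc for at most $1+\log_2(1/\|x-y\|)$ values of $k\ge0$, so $\sum_k e_k\le E+1$. If a Borel set $Y$ is covered by $q$ arcs of length $2^{-k}$, Cauchy--Schwarz gives
\begin{equation}\label{CS}
\mu(Y)^2\le2q\sum_{I}\mu(I\cap Y)^2\le2q\,e_k .
\end{equation}
Call $Y$ \textit{$n$-thin} if, for each $0\le k\le n$, it is covered by $k+1$ closed arcs of length $2^{-k}$. Dividing \eqref{CS} by $q=k+1$ and summing over $k$, we get
\begin{equation}\label{thin}
\mu(Y)^2\le 2(E+1)/\log(n+2)\quad\text{if $Y$ is $n$-thin.}
\end{equation}
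If $Y$ is $n$-thin, then $h^{-1}(Y)\cap L$ and $h^{-1}(Y)\cap R$ are $(n+1)$-thin, because cutting at $\alpha$ costs one extra arc.

Call a domain $V$ \textit{light} if $\mu(\Theta(V))<\frac12$ for every $\mu$.

\smallskip
\textit{Step 1: A light domain $V$ that meets $\gamma_y$ has $\Theta(V)\subseteq D(y)$.}
The angles with a given itinerary form a set that is $n$-thin for all $n$, hence $\mu$-null. So $\mu$-almost every angle has no itinerary of the form $u\nu$, and therefore forms a leaf with any other angle equivalent to it. Suppose that $y'\in\Theta(V)\setminus D(y)$. Then $y'$ lies between two arcs $A_j$ and $A_{j+1}'$ of the circuit around $y$. By (R3), for $\mu_j$-almost every $a$ the rays $\gamma_a$ and $\gamma_{\phi_j(a)}$ land together. With their landing point they separate $\gamma_y$ from $\gamma_{y'}$, so the open connected set $V$ meets one of them. Hence $\mu_j(\Theta(V))+\mu'_{j+1}(\Theta(V))\ge1$, and $V$ is not light.

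\smallskip
\textit{Step 2: Tiles.}
For $i=0,1$ let $Q_i=\psi\big((1,2)\times(\frac i2,\frac{i+1}2)\big)$. A \textit{tile of level $n\geq0$} is a component $W$ of $p^{-n}(Q_0)$ or $p^{-n}(Q_1)$. We write $\mu(W)=\mu(\Theta(W))$, and we claim that $\sum_W\mu(W)^2$ is uniformly bounded. The sets $\Theta(W)$ of one level are disjoint, so each level contributes at most $1$.

Since $t$ is a power of $2$, a tile $W$ of level $n$ lies in $\{G>t/2\}$ or in $\{G<t/2\}$. In the first case $\Theta(W)$ is an arc of length $2^{-n-1}$. In the second, $W$ misses $\Gamma$, so $\Theta(W)$ lies in the part of $h^{-1}(\Theta(p(W)))$ in one semicircle. By induction, $\Theta(W)$ is $n$-thin. So by \eqref{thin} there is $K$ such that all tiles of level at least $K$ are light.

Let $W$ have level $k\ge K+P$, and put $j=\lfloor(k-K)/P\rfloor$. Take $x\in\Theta(W)$ and its good time $n=n_j\in[j,k-K]$. The tile $p^n(W)$ is light and meets $\gamma_{x_n}$. By Step~1 and Lemma~\ref{pull}, $\Theta(W)\subseteq D^{(n)}(x)$, and this set is covered by $2^MN_0$ arcs of length $2^{-j}$. By the first inequality in \eqref{CS} and disjointness, level $k$ contributes at most $2^{M+1}N_0\,e_j$. Therefore
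\[
\sum_W\mu(W)^2\le K+P+2^{M+1}N_0P(E+1).
\]

\smallskip
\textit{Step 3: Small discs are light.}
The simply connected domain
\[
\hat Q_i=\psi\big((\tfrac12,4)\times(\tfrac i2-\tfrac18,\tfrac{i+1}2+\tfrac18)\big)
\]
contains at most two points of the critical orbit. So $p^n$ has degree at most $4$ on each component of $p^{-n}(\hat Q_i)$. By Koebe's theorem, $\hat Q_i$ contains a neighborhood of $Q_i$ of definite width. Lemma~\ref{distortion} gives $\kappa$ such that, for every tile $W$, the $(\kappa\diam W)$-neighborhood $\hat W$ of $W$ lies in the corresponding component.

A point $w$ lies in at most $24$ of the sets $\hat W$. Indeed, the value $G(w)$ leaves at most three choices of $n$, there are two choices of $i$, and each component contains at most four tiles of level $n$ over $Q_i$. By Step~2, the function
\[
g=\sum_W\frac{\mu(W)}{\kappa\diam W}\,\mathbf 1_{\hat W}
\]
is therefore uniformly bounded in $L^2(\C)$.

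By \eqref{thin}, choose $s_0<\frac12$ so that $\mu(W)<\frac1{100}$ whenever $\overline W$ meets $\{G\le2s_0\}$. Choose $\delta$ so that $G\le2s_0$ on $B(z,\delta)$ whenever $G(z)\le s_0$. If $\rho$ is small enough, then for each such $z$ and each $\mu$, \eqref{LA} gives a circle $\Sigma$ about $z$ with radius in $(\rho,\delta)$ and $\int_\Sigma g<\frac14$.

A ray that meets $B(z,\rho)$ crosses $\Sigma$. Unless its angle is a dyadic rational, it does so in the closure of a tile through which it passes. If $\overline W$ meets $\Sigma$, then either $\hat W\supseteq\Sigma$, which happens for at most $24$ tiles, or $\hat W\cap\Sigma$ has length at least $\kappa\diam W$. Since $\mu$ has no atoms,
\[
\mu\big(\Theta(B(z,\rho))\big)\le\sum_{\overline W\cap\Sigma\ne\emptyset}\mu(W)\le\frac{24}{100}+\int_\Sigma g<\frac12 .
\]
So $B(z,\rho)$ is light, and Step~1 applies.
\end{proof}

\subsection{Proof of Theorem~\ref{weld}}

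\begin{proposition}\label{holder}
There are $C$ and $\epsilon\in(0,1)$ such that $\diam(\gamma_x\cap\{G\le s\})\le Cs^\epsilon$ for all regular $x$ and $0<s\le1$.
\end{proposition}

\begin{proof}
Decrease $\rho$ so that $G>s_0/2$ on $B(z,\rho)$ whenever $G(z)=s_0$. Let $X_n=\gamma_x\cap\{G\le2^{-n}s_0\}$, and let $z_n$ be its point with $G=2^{-n}s_0$. By Proposition~\ref{separation}, every ray that meets the $\rho$-neighborhood of $p^n(X_n)$ has its angle in $D(x_n)$. If $n$ is a good time of $x$, Lemma~\ref{pull} then allows us to apply Lemma~\ref{distortion} to $p^n$ and $X_n$ with $d=2^M$. So, for a new constant $\kappa$, we have $G>2^{-n-1}s_0$ on $B(z_n,\kappa\diam X_n)$, and this disc misses $X_{n+1}$. Thus
\[
|z_{n_j}-z_{n_k}|\ge\kappa\diam X_{n_j}\quad\text{for }k>j.
\]
If $\diam X_{n_{j+q}}>\frac12\diam X_{n_j}$, then $z_{n_j},\dots,z_{n_{j+q}}$ are $q+1$ points of $X_{n_j}$ at mutual distances at least $\frac\kappa2\diam X_{n_j}$. This is impossible for a large $q$ depending only on $\kappa$. So the diameter is halved every $q$ good times, and $n_j\le Pj$ gives $\diam X_n=O(2^{-n/(Pq)})$.
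\end{proof}

\begin{proof}[Proof of Theorem~\ref{weld}]
If $\omega$ is an itinerary of $x$, then $|\psi(s,x)-\xi(\omega)|\le Cs^\epsilon$ for $t\le s\le1$. For regular $x$ this follows from Proposition~\ref{holder} and (R3), and for the other angles from one-sided approximation. Hence, whenever $x$ and $y$ have a common itinerary,
\begin{equation}\label{glue}
|\psi(s,x)-\psi(s',y)|\le2Cs^\epsilon\quad\text{for }t\le s'\le s\le1 .
\end{equation}
In particular, $|\psi(s,\alpha)-c(t)|\le2Cs^\epsilon$.

Now let $c$ be a limit point of $c(2^{-m})$ as $m\to\infty$. Then $G_c(0)=0$, so $\varphi_c$ is the Riemann map of the complement of the filled Julia set. Moreover, \eqref{glue} holds for $\psi_c$ and all $0<s'\le s\le1$. Taking $y=x$ and $s'=s/2$, Koebe's distortion theorem gives $|\varphi_c'(\zeta)|=O((|\zeta|-1)^{\epsilon-1})$ as $|\zeta|\to1$. By the Hardy--Littlewood criterion, $\varphi_c$ is $\epsilon$-H\"older up to the circle. The boundary map $\psi_c(0,\cdot):\T\to J_c$ is onto, is constant on the classes of $\approx_\alpha$ by \eqref{glue}, and sends $\alpha$ to $c$.

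It follows that the rays at $\star_\pm$ land at $0$, and again form a curve $\Gamma$ with two sides. The critical point $0$ lies in $J_c$, so it is not periodic. If $\psi_c(0,x)\neq0$, the side containing this point determines the semicircle containing $x$. Suppose that $\psi_c(0,x)=\psi_c(0,y)$. If the orbit of this point avoids $0$, then $x$ and $y$ have the same itinerary. Otherwise the orbit meets $0$ exactly once, and the itineraries of $x$ and $y$ belong to one pair $\{uL\nu,uR\nu\}$. In both cases $x\approx_\alpha y$.

Finally, suppose that the interior of the filled Julia set has a component $V$. Its forward images miss $\Gamma$. So all points of $\partial V$, apart from the countably many iterated preimages of $0$, follow the same sequence of sides. They come from equivalent angles and hence coincide. This makes $\partial V$ countable, which is absurd. Therefore $J_c$ is a locally connected continuum with empty interior and connected complement, that is, a dendrite.
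\end{proof}

\section{Typical Angles and Clean Times}\label{typ_sec}

\subsection{Typical Angles}
We measure closeness to $\alpha$ by
\[
\lambda(x)=\log_2(1/\|x-\alpha\|)\in[1,\infty].
\]

\begin{definition}[Typical angles]
The angle $\alpha$ is \textit{typical} if its orbit is equidistributed in $\T$ and $\frac1n\sum_{j=1}^n\lambda(\alpha_j)\to\int_\T\lambda$.
\end{definition}

\begin{lemma}\label{ae}
Almost every angle is typical.
\end{lemma}

\begin{proof}
Equidistribution is Borel's theorem on normal numbers. Let $f(x)$ be $\log_2(1/\|x\|)$ minus its mean, so that $\lambda(\alpha_j)-\int\lambda=f((2^j-1)\alpha)$. Integration by parts gives $\hat f(m)=O(1/|m|)$. For integers $1\le a\le b$, Parseval's identity then gives
\[
\Big|\int_\T f(a\alpha)f(b\alpha)\,d\alpha\Big|\le\sum_{am=bm'\ne0}\frac{O(1)}{|mm'|}=O(a/b).
\]
Hence $S_n(\alpha)=\sum_{j=1}^nf((2^j-1)\alpha)$ has $\int S_n^2=O(n)$. So $\sum_k(S_{k^2}/k^2)^2$ is integrable, and almost everywhere the required limit holds along the squares. It then holds along all integers, because $\lambda\geq0$.
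\end{proof}

From now on $\alpha$ is typical, and constants may depend on $\alpha$. The orbit of $\alpha$ controls how closely every other orbit approaches $\alpha$.

\begin{lemma}\label{sum}
There is $\Lambda$ such that, for all $x\in\T$ and $m\ge1$, the sum of $\lambda(x_1),\dots,\lambda(x_m)$ with one suitable term omitted is at most $\Lambda m$.
\end{lemma}

\begin{proof}
Choose $\Lambda$ with $\sum_{i=1}^n(\lambda(\alpha_i)+2)\le\Lambda n$ for all $n$, and put $r(j)=j+\lambda(x_j)$. For $l<j$,
\[
\|\alpha_{j-l}-\alpha\|\le\|\alpha_{j-l}-x_j\|+\|x_j-\alpha\|\le2^{j-r(l)}+2^{j-r(j)},
\]
so $\min(r(l),r(j))\le j+\lambda(\alpha_{j-l})+1$. Split $\{1,\dots,m\}$ into blocks, starting a new block whenever $r$ exceeds all its earlier values. For a block $[l,l')$ we get
\[
\lambda(x_j)\le\lambda(\alpha_{j-l})+1\quad(l<j<l'),\qquad \lambda(x_l)\le l'-l+\lambda(\alpha_{l'-l})+1,
\]
where the second inequality requires that the block is not the last. Omit the first term of the last block. Then each block contributes at most $\Lambda(l'-l)$.
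\end{proof}

\subsection{Clean Times}
Identify $\T\setminus\{\alpha\}$ with the interval $(\alpha-1,\alpha)$, so that $\star_-<0<\star_+$. Let $\Omega_\pm$ be the closed interval with endpoints $\frac12\star_\pm$ and $\frac32\star_\pm$. Let $U\ni0$ be the open interval between $\Omega_-$ and $\Omega_+$, and let $\Omega=\Omega_-\cup U\cup\Omega_+$. For $i\ge1$, the set $h^{-i}(\Omega)$ consists of $2^i$ disjoint arcs. Let $Z_i$ be the one containing $\alpha$, with $Z_i=\emptyset$ if $\alpha_i\notin\Omega$.

\begin{definition}[Clean times]
An integer $k\ge1$ is \textit{clean} if $\alpha_k\in U$ and $\alpha_{k-i}\notin Z_i$ for $1\le i<k$.
\end{definition}

Let $k$ be clean. Then the arcs $h^j(Z_k)$ miss $\alpha$ for $1\le j\le k$, so they lie in open semicircles for $0\le j<k$. Hence the branch
\[
\tau_k:\Omega\to Z_k,\qquad\tau_k(x)=\alpha+2^{-k}(x-\alpha_k),
\]
of $h^{-k}$ puts one fixed word in front of all itineraries, and takes leaves to leaves.

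\begin{lemma}\label{clean}
For every $q\ge1$ there is $\eta>0$ such that $[\eta n,n]$ contains $q$ consecutive clean times for all large $n$.
\end{lemma}

\begin{proof}
Let $U'=2^{-q}U$. If $k$ is clean and $\alpha_k\in U'$, then $k+1,\dots,k+q$ are clean too, because $\frac12\Omega\subseteq\Omega$. It suffices to show that such $k$ have positive lower density.

The orbit of $\alpha$ is dense, so some $Z_{i_0}$ is empty. For any $K$, the set
\[
\{x\in\T:\ x_K\in U'\text{ and }x_{K-i}\notin Z_i\text{ for }1\le i\le K\}
\]
is a finite union of arcs, of measure at least $|U'|(1-\sum_{i\ne i_0}2^{-i})=2^{-i_0}|U'|$. By equidistribution, the times $k$ for which $\alpha_{k-K}$ lies in this set have density at least $2^{-i_0}|U'|$. If such a $k$ is not clean, then $\alpha_j\in Z_{k-j}$ for some $1\le j<k-K$, and so $j+K<k\le j+\lambda(\alpha_j)$. These exceptions have upper density at most
\[
\lim_{n\to\infty}\frac1n\sum_{j=1}^n(\lambda(\alpha_j)-K)^+=\int_\T(\lambda-K)^+ ,
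\]
where we used typicality and the continuity of $\min(\lambda,K)$. For large $K$ this is less than $2^{-i_0}|U'|$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{main_sec}

\subsection{A Covering by Two Arcs}

\begin{proposition}\label{arcs}
There are two closed arcs $D_0,D_1$, each forming a circuit by itself, whose gaps cover $\T$. The endpoints of each arc are periodic, lie one in $\Omega_-$ and one in $\Omega_+$, and form a leaf.
\end{proposition}

\begin{proof}
For clean $k$ define $T_k$ on $\Omega_-\cup\Omega_+$ by
\[
T_k(x)=\star_\pm+2^{-k-1}(x-\alpha_k)\quad\text{for }x\in\Omega_\pm ,
\]
so that $h\circ T_k=\tau_k$. Since $\alpha_k$ lies between $\Omega_-$ and $\Omega_+$, the interval $T_k(\Omega_-)$ is strictly to the left of $\star_-$, and $T_k(\Omega_+)$ is strictly to the right of $\star_+$. For large $k$ it follows that $T_k(\Omega_\pm)\subseteq\Omega_\pm\cap\operatorname{int}L$. So $T_k$ puts the same word in front of itineraries on both intervals. Fix such a clean time $k_0$. Then fix a clean $k_1>k_0$ so large that $T_{k_1}(\Omega_\pm)$ lies strictly between $\star_\pm$ and $T_{k_0}(\Omega_\pm)$.

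For $\sigma\in\{0,1\}^{\mathbb N}$, let $a_\pm(\sigma)$ be the single point of $\bigcap_nT_{k_{\sigma_1}}\circ\dots\circ T_{k_{\sigma_n}}(\Omega_\pm)$. Each pair $\{a_-(\sigma),a_+(\sigma)\}$ is a leaf. In the lexicographic order, $a_-$ is strictly increasing and $a_+$ is strictly decreasing. So the convex hulls $A^i_\pm$ of the sets $\{a_\pm(\sigma):\sigma_1=i\}$ are disjoint and ordered as
\[
A_-^0<A_-^1<A_+^1<A_+^0 .
\]
Let $D_0=[a_-(00\dots),a_+(00\dots)]$ and $D_1=\T\setminus\big(a_-(11\dots),a_+(11\dots)\big)$. The arc $D_i$ has $A^i_\pm$ at its two ends, and its endpoints are fixed by $h^{k_i+1}$. By the order above, the two gaps cover $\T$.

Give $A^i_\pm$ the image under $a_\pm$ of the fair coin measure conditioned on $\sigma_1=i$. The correspondence $a_-(\sigma)\leftrightarrow a_+(\sigma)$ preserves these measures. If $\sigma$ and $\sigma'$ first differ at place $n$, then $\log_2(1/\|a_\pm(\sigma)-a_\pm(\sigma')\|)=O(n)$. This event has probability $O(2^{-n})$, so the four energies are finite.
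\end{proof}

For each $x$, let $D(x)$ be one of the arcs $D_0,D_1$ whose gap contains $x$. This covering by gluing links satisfies part~(1) of Definition~\ref{CCE}.

\subsection{Pullbacks Containing $\alpha$}

\begin{lemma}\label{cross}
If $\{a,b\}$ is a leaf and $a_n,b_n$ are the endpoints of $D(x_n)$, then $D^{(n)}(x)$ lies in one of the two closed arcs bounded by $a$ and $b$.
\end{lemma}

\begin{proof}
This is clear for $n=0$. Let $I$ be the closed arc between $a$ and $b$ in their common semicircle, so that $\alpha\notin h(I)$. By induction, $Y=D^{(n-1)}(x_1)$ either misses the interior of $h(I)$ or lies in $h(I)$. In the first case $h^{-1}(Y)$ misses the interior of $I$. In the second case $\alpha\notin Y$, so $D^{(n)}(x)$ lies in $I$ or in the opposite semicircle.
\end{proof}

\begin{proposition}\label{shrink}
There is $C$ such that $\alpha\in D^{(n)}(x)$ implies $n\le C\lambda(x)$.
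\end{proposition}

\begin{proof}
Since $\lambda\ge1$, we may assume that $n$ is large. Let $q$ be a common period of the endpoints of $D_0$ and $D_1$. By Lemma~\ref{clean} there is a clean $k\in[\eta n,n]$ with $q$ dividing $n-k$. Let $a<b$ be the endpoints of $D(x_n)$. Then $\{\tau_k(a),\tau_k(b)\}$ is a leaf, and $h^n$ maps it to $\{a,b\}$. Since $a<\alpha_k<b$, the arc $\tau_k([a,b])$ has $\alpha$ in its interior. If $\alpha\in D^{(n)}(x)$, Lemma~\ref{cross} therefore confines $D^{(n)}(x)$ to this arc. So $\|x-\alpha\|\le2^{-k}$, that is, $\lambda(x)\ge k\ge\eta n$.
\end{proof}

\subsection{Counting Encounters}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{ae}, it remains to check part~(2) of Definition~\ref{CCE} for typical $\alpha$ and the covering above. By Proposition~\ref{shrink}, an index $i$ contributes to $N(x,n)$ only if $i\le n\le i+C\lambda(x_i)$. Lemma~\ref{sum} then gives
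\[
\sum_{n=1}^mN(x,n)\le\sum_{i=1}^m\min\big(m,\,1+C\lambda(x_i)\big)\le(2+C\Lambda)m .
\]
Take an integer $M\ge2(2+C\Lambda)$. For every $x$ and $j$, at least $j$ of the integers $n\in[1,2j]$ satisfy $N(x,n)\le M$. So CCE holds with $P=2$, and Theorem~\ref{weld} provides the welding.
\end{proof}

\begin{remark}
If the arcs of a gluing link are required to be shorter than a semicircle, use the covering $D^{(1)}$ instead. Both circuits lift under $h$, because $\alpha\notin A^i_\pm$, and the new encounter number at time $n$ is at most $N(x,n+1)$.
\end{remark}

\end{document}
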